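\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{problem}{Problem}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\sym}{\mathcal{S}}
\newcommand{\alt}{\mathcal{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\agl}{\mathrm{AGL}}
\newcommand{\pgl}{\mathrm{PGL}}
\newcommand{\psl}{\mathrm{PSL}}

\begin{document}

\title[$(k,l)$-homogeneous groups and regular semigroups]
{The $(k,l)$-Homogeneous Groups and Transversals of a Single Type,
with Applications to Regular Semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A group $G\le\sym_n$ is $(k,l)$-homogeneous if every $l$-set contains an
image of every $k$-set. Ara\'ujo and Cameron classified these groups for
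$l=k+1$, and deduced that for $6\le k\le(n+1)/2$ only $\alt_n$ and $\sym_n$
have the $k$-universal transversal property.

Let $n$ be large, $k\ge7$, $k+l\le n$ and $l<n/2+\lfloor k/2\rfloor$. We
prove that a $(k,l)$-homogeneous group contains $\alt_n$ whenever
$l\le(k-1)\sqrt n$. This bound and the number $7$ are best possible. Beyond
the bound, we classify the $(k,l)$-homogeneous groups for $l$ up to
$n^{1-(1+o(1))/\sqrt k}$: they are towers of alternating groups.

We also show that the $k$-universal transversal property need only be tested
on partitions of a single type, provided the type is sufficiently unbalanced
or $k$ exceeds a constant times $(\log n)^2$. The only additional groups are
$\alt_{n-1}$ and $\sym_{n-1}$. Some proviso is needed: for every fixed $k$
and large $q$, the group $\pgl(2,q)$ passes the test for all roughly balanced
types. Consequences for regular semigroups follow.
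\end{abstract}

\maketitle

\section{Introduction and Preliminaries}

Many properties of a transformation semigroup are decided by the permutations
it contains, and regularity is a good example. An element $a$ of a semigroup
is \emph{regular} if $a=aba$ for some $b$ in the semigroup, and a semigroup is
regular when each of its elements is. Let $G\le\sym_n$ act on $\Omega$, and
let $a$ be a map on $\Omega$. Levi, McAlister and McFadden \cite{lmm} showed
that $a$ is regular in $\langle G,a\rangle$ if and only if some element of $G$
carries the image of $a$ to a section of the kernel of $a$ (see also
\cite[Lemma 6.1]{ac}).

This led Ara\'ujo and Cameron \cite{ac} to two definitions. The group $G$ has
the \emph{$k$-universal transversal property}, or \emph{$k$-ut property}, if
each orbit on $k$-sets contains a section of each partition into $k$ parts.
It is \emph{$(k,l)$-homogeneous}, where $k\le l$, if each $l$-set contains an
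image of each $k$-set. Their classifications include the following.

\begin{thm}[{\cite[Theorems 1.4 and 1.11]{ac}}]\label{old}
Let $n\ge11$ and $G\le\sym_n$.
\begin{enumerate}
\item If $n\ge2k+1$, then $G$ is $(k,k+1)$-homogeneous if and only if it is
$k$-homogeneous.
\item If $6\le k\le(n+1)/2$, then $G$ has the $k$-ut property if and only if
$\alt_n\le G$.
\end{enumerate}
\end{thm}

Ara\'ujo, Bentz and Cameron \cite{abc} later weakened the hypothesis of (2)
by asking for only one good orbit on $k$-sets, and a variant for partial maps
is treated in \cite{aabcs}. Both papers quantify over partitions of all
types. As for (1), the Ramsey argument in \cite{ac} applies to any $l$, but
only when $n$ exceeds a Ramsey number for $k$-uniform hypergraphs. At the
other extreme, every transitive group is $(k,l)$-homogeneous if $k(n-l)<n$,
by the separation theorem of \cite{bbmn}. The related problem of separating a
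set from itself is studied in \cite{blpr}.

Our purpose is to find how far $l$ can be raised in (1), and how few
partitions are needed in (2). We work in the range
\begin{equation}\label{range}
7\le k\le l,\qquad k+l\le n,\qquad l<n/2+\lfloor k/2\rfloor .
\end{equation}
The middle condition is a normalization, since taking complements turns
$(k,l)$ into $(n-l,n-k)$. Note that \eqref{range} implies $l<2n/3$.
Throughout, logarithms are to base $2$, the numbers $n_0$ and $C$ are
sufficiently large absolute constants, and
\[
\gamma(k)=\sqrt k+C\log k .
\]

\begin{thm}\label{threshold}
Let $n\ge n_0$, assume \eqref{range}, and let $l\le(k-1)\sqrt n$. Then
$G\le\sym_n$ is $(k,l)$-homogeneous if and only if $\alt_n\le G$.
\end{thm}

The theorem fails for $l=(k-1)\sqrt n+1$, for $l=n/2+\lfloor k/2\rfloor$, and
for $k=4,5,6$; examples are given in Subsection~\ref{sharp}.

To describe the groups that appear for larger $l$ we need a definition. A
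\emph{tower} for a transitive group $G$ is a chain of $G$-invariant
partitions $P_0,P_1,\ldots,P_t$, each properly refining the one before, from
$P_0=\{\Omega\}$ to the partition into singletons. Every part of $P_{i-1}$ is
the union of the same number $n_i$ of parts of $P_i$, its \emph{children}. We
say that $G$ is \emph{full of type $(n_1,\ldots,n_t)$} if it has such a tower
in which, for every $i$, the group induced on $P_i$ contains
\[
\prod_{B\in P_{i-1}}\mathrm{Alt}(\text{children of }B).
\]
For $t=1$ this means $\alt_n\le G$. In general, the iterated wreath products
of alternating or symmetric groups are examples.

\begin{thm}\label{main}
Let $n\ge n_0$, assume \eqref{range}, and suppose that one of the following
holds:
\begin{enumerate}
\item[(a)] $k=7$ and $l\le6\sqrt n$;
\item[(b)] $k\ge8$ and $l\le n^{5/9}$;
\item[(c)] $l\le n^{1-\gamma(k)/k}$.
\end{enumerate}
Then the following are equivalent for $G\le\sym_n$:
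\begin{enumerate}
\item[(i)] $G$ is $(k,l)$-homogeneous;
\item[(ii)] $G$ is full of a type $(n_1,\ldots,n_t)$ with $n_i>(k-1)n/l$ for
all $i$.
\end{enumerate}
\end{thm}

The exponent in (c) is $1-(1+o(1))/\sqrt k$ as $k\to\infty$, and it cannot be
raised above $1-1/(2\lfloor\sqrt k\rfloor)$. Once $k$ exceeds a suitable
constant times $(\log n)^2$, condition (c) holds in the whole range
\eqref{range}. We also obtain a descent property in the spirit of Livingstone
and Wagner \cite{lw}.

\begin{cor}\label{descent}
Under the hypotheses of Theorem~\ref{main}, a $(k,l)$-homogeneous group is
$(k-1,l-1)$-homogeneous.
\end{cor}

We turn to transversals. Let $\pi=(m_1,\ldots,m_k)$ be a partition of the
integer $n$, with $m_1\le\cdots\le m_k$. Say that $G$ has the
\emph{$\pi$-ut property} if each orbit on $k$-sets contains a section of each
partition of $\Omega$ with part sizes $m_1,\ldots,m_k$. The $k$-ut property
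demands this for all $\pi$ with $k$ parts.

\begin{thm}\label{type}
Let $n\ge n_0$ and $6\le k\le(n+1)/2$, and suppose that
\begin{equation}\label{unbalanced}
n-m_k\le n^{1/5}\qquad\text{or}\qquad
m_1\cdots m_k\le\binom nk n^{-\gamma(k)}.
\end{equation}
Then $G\le\sym_n$ has the $\pi$-ut property if and only if either
$\alt_n\le G$, or $m_1\ge2$ and $G$ is $\alt_{n-1}$ or $\sym_{n-1}$, fixing a
point.

There is an absolute constant $C_1$ such that \eqref{unbalanced} holds for
every $\pi$ when $C_1(\log n)^2\le k\le(n+1)/2$.
\end{thm}

One might hope to drop \eqref{unbalanced} when $k$ exceeds some absolute
constant. This is impossible.

\begin{thm}\label{pgl}
For every $k\ge2$ there is $\varepsilon>0$ such that, for all sufficiently
large prime powers $q$, the group $\pgl(2,q)$ of degree $n=q+1$ has the
$\pi$-ut property whenever $m_1\cdots m_k\ge n^{k-\varepsilon}$.
\end{thm}

Problem 6 of \cite{ac} asks which groups generate a regular semigroup with
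every map of a prescribed kernel type. We answer it for the types in
Theorem~\ref{type}.

\begin{thm}\label{semigroup}
Under the hypotheses of Theorem~\ref{type}, the following are equivalent:
\begin{enumerate}
\item every map $a$ of kernel type $\pi$ is regular in $\langle G,a\rangle$;
\item $\langle G,a\rangle$ is regular for every map $a$ of kernel type $\pi$;
\item $\alt_n\le G$, or $m_1\ge2$ and $G$ is $\alt_{n-1}$ or $\sym_{n-1}$.
\end{enumerate}
\end{thm}

Apart from Theorem~\ref{pgl}, these results depend on the classification of
finite simple groups. Unlike Theorem~\ref{old}, they say nothing about small
degrees, and we have not computed $n_0$ or $C$. We do not address the cases of
the $3$-ut and $4$-ut properties left undecided in \cite{ac}.

\section{The classification of $(k,l)$-homogeneous groups}

Say that a set $L$ \emph{avoids} a set $K$ if it contains no image of $K$
under the group in question. A set with a short orbit is avoided by some large
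set, so most of the work consists in finding short orbits. Write $\mu_k(G)$
for the least length of an orbit of $G$ on $k$-tuples of distinct points. It
does not decrease when $k$ or $G$ is enlarged.

\subsection{General observations}

The first lemma is the standard deletion bound for independent sets in
hypergraphs \cite{spencer}.

\begin{lem}\label{deletion}
Let $j\ge2$ and $e\ge1$. Given at most $n^e$ subsets of size $j$ of an
$n$-set, there is a set of at least $\frac14n^{1-(e-1)/(j-1)}$ points
containing none of them.
\end{lem}

\begin{proof}
Select each point independently with probability
$p=\frac12n^{-(e-1)/(j-1)}$, and remove a point from each given set that was
entirely selected. On average at least $pn-p^jn^e\ge pn/2$ points remain.
\end{proof}

For seven points of an affine $3$-flat in $\F_2^d$ this gives only a small
multiple of $\sqrt n$, and we need a large multiple. We use a random
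alternating map, a device going back to Ol'shanskii \cite{ol}.

\begin{lem}\label{cube}
For large $d$, there is a subset of $\F_2^d$ of size at least
$32\cdot2^{d/2}$ that meets every $3$-flat in at most six points.
\end{lem}

\begin{proof}
Let $b=\lfloor(d-11)/2\rfloor$ and $V=\F_2^{b+12}$. Choose a linear map
$\beta:\Lambda^2V\to\F_2^b$ uniformly at random, and call a $3$-space $W\le V$
\emph{bad} if $\beta$ vanishes on $\Lambda^2W$. The expected number of bad
spaces is at most $2^{36}$, so with probability at least $1/2$ there are at
most $2^{37}$.

Suppose that this happens and that their sum is not direct. Then there are bad
spaces $W_1,\ldots,W_i$, with $i<2^{37}$, whose sum $S$ is direct, and another
bad space $W$ with $h=\dim(W\cap S)\ge1$. For given $i$ and $h$, there are
$O(2^{(3i+3-h)b})$ such configurations of $3$-spaces in $V$. We claim that
\[
\dim(\Lambda^2W_1+\cdots+\Lambda^2W_i+\Lambda^2W)\ge3i+4-h .
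\]
For $h=1,2$ this follows from
$\Lambda^2W\cap\Lambda^2S=\Lambda^2(W\cap S)$. If it failed for $h=3$, then
$\Lambda^2W\le\bigoplus_j\Lambda^2W_j$. Ranks add in this direct sum, so each
$2$-space of $W$ would lie in some $W_j$. Any two of these $2$-spaces meet
non-trivially, so $W$ would be one of the $W_j$. The claim follows, and the
expected number of configurations consisting of bad spaces is $O(2^{-b})$.

We may therefore fix $\beta$ so that the sum of the bad spaces is direct. Some
hyperplane $V_0$ of $V$ then contains none of them. Let $Q:V_0\to\F_2^b$ be a
quadratic map with polarization $\beta$, and let $L$ be its graph. Then $L$
lies in a space of dimension $2b+11\le d$, and
$|L|=2^{b+11}\ge32\cdot2^{d/2}$.

A $3$-flat containing seven points of $L$ projects bijectively to a $3$-flat
$x+W$ of $V_0$, on which $Q$ agrees with an affine map at seven points. Both
maps sum to zero over $x+W$, so they agree at the eighth point too. Thus $W$
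is bad, a contradiction.
\end{proof}

Next we show that full groups have the required property.

\begin{prop}\label{converse}
Let $G$ be full of type $(n_1,\ldots,n_t)$, and let $s=\min n_i$. If
$s\ge k+2$ and $l>(k-1)n/s$, then $G$ is $(k,l)$-homogeneous.
\end{prop}

\begin{proof}
Let $W$ be the group of all permutations preserving the tower. The groups
$\alt_{n_i}$ are $k$-transitive. Working down the tower one level at a time,
we can therefore match any element of $W$ on any $k$ points by an element of
$G$. So it suffices to show, for all $k\ge1$, that a set $L$ of density
greater than $(k-1)/s$ contains a $W$-image of each $k$-set $K$.

We use induction on $t$, the case $t=0$ being trivial. Let the non-empty
intersections of $K$ with the parts of $P_1$ have sizes $k_1\ge\cdots\ge k_j$.
For each $i\le j$, there are at least $i$ parts in which $L$ has density
greater than $(k_i-1)/s$, since otherwise the density of $L$ would be at most
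\[
\frac{i-1}{n_1}+\frac{k_i-1}{s}\le\frac{k-1}{s}.
\]
Choose distinct such parts for $i=1,\ldots,j$ in turn, and apply the inductive
hypothesis in each.
\end{proof}

\subsection{Primitive groups}

Say that $G$ is of \emph{flat type} if $\Omega$ is a subset of an affine space
over $\F_2$ of size at most $4n$, the elements of $G$ are induced by affine
automorphisms of that space, and $\Omega$ contains a $3$-flat. A $3$-flat is
spanned by four points, so in this case $\mu_8(G)\le n^4$.

\begin{prop}\label{short}
There is a constant $C_0\ge1$ with the following property. Let $G$ be
primitive of sufficiently large degree $n$, with $\alt_n\not\le G$. Then
\begin{enumerate}
\item $\mu_k(G)\le n^{\sqrt k+C_0\log k}$ for $2\le k\le n$;
\item $\mu_8(G)\le n^{3.8}$, or $G$ is of flat type.
\end{enumerate}
\end{prop}

From now on we take $C=C_0+1$.

The proof uses the O'Nan--Scott theorem \cite[Chapter 4]{dm}, the
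$2$-generation of the finite simple groups, and their orders, outer
automorphism groups and minimal degrees (see \cite[Chapter 5]{kl} and
\cite[Table 4]{gmps}). We also quote three results.
\begin{itemize}
\item (Bochert; see \cite[Theorem 3.3B]{dm}.) A primitive subgroup of
$\sym_m$ not containing $\alt_m$ has index at least $\lfloor(m+1)/2\rfloor!$.
\item (Liebeck--Saxl \cite[Theorem 1]{lsaxl}.) Let $G$ be almost simple and
primitive, with socle of Lie type over $\F_q$ other than $\psl(2,q)$. With
finitely many exceptions, each non-identity element fixes at most $4n/(3q)$
points.
\item (Liebeck--Shalev \cite[Theorem 1.11]{lsh}.) An almost simple classical
group of dimension greater than $15$ and sufficiently large order has a base
of size $3$ in every primitive non-subspace action.
\end{itemize}

\begin{proof}[Proof of Proposition~\ref{short}]
If $H\le G$ and $\omega\in\Omega$, then $G_\omega\cap C_G(H)$ fixes $\omega H$
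pointwise. Hence
\begin{equation}\label{cent}
\mu_k(G)\le n\,|G:C_G(H)|\quad\text{if $H$ has an orbit of length at least
$k$.}
\end{equation}
In the first three cases below we replace $G$ by the indicated overgroup. In
the others $G$ is almost simple with socle $T$, which is not sporadic because
$n$ is large.

\medskip\noindent\emph{Case: $G=\agl(d,p)$.}
Choosing $k$ points in a flat of dimension $j=\lceil\log_pk\rceil$ gives
$\mu_k\le n^{j+1}$. If $p$ is odd then $\mu_8\le n^3$, and if $p=2$ then $G$
is of flat type.

\medskip\noindent\emph{Case: $G=\sym_m\wr\sym_r$ in product action, with
$m\ge5$ and $r\ge2$.}
Let $a=\lceil\sqrt k\rceil$. If $a\le m$, let two coordinates range over $a$
symbols each, and keep the others fixed. The images of these $a^2$ points are
determined by the images of one point, of two coordinate positions, and of
$2a-2$ further symbols. So $\mu_k\le nr^2m^{2a-2}\le(\log n)^2n^a$. This
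includes $k=8$.

If $a>m$, then $m<\sqrt k$. Let $H$ be the product of
$j=\lceil\log_mk\rceil\le r$ factors of the base group. By \eqref{cent},
$\mu_k\le n(r\cdot m!)^j\le n^{1+j+m}$.

\medskip\noindent\emph{Case: $G=T^r.(\mathrm{Out}\,T\times\sym_r)$, with
$n=|T|^{r-1}$.}
The product of $j=\lceil\log_{|T|}k\rceil\le r-1$ simple factors is
semiregular. Its centralizer has index at most
$(r|\mathrm{Aut}\,T|)^j\le(r|T|^2)^j\le(2n^2)^j$. Now apply \eqref{cent},
noting that $j=1$ when $k=8$.

\medskip\noindent\emph{Case: $T=\alt_m$.}
Here $m$ is large. If a point stabilizer is primitive on the $m$ letters, then
$|G|\le n^3$ by Bochert's theorem.

Suppose that $\Omega$ consists of the $j$-sets of letters, where
$2\le j\le m/2$. Then $m\le n^{0.55}$. Let $b$ be least with $\binom b2\ge k$,
so that $b\le\sqrt{2k}+2$. If $b\le m-j+2$, fix a $(j-2)$-set and adjoin to it
the pairs from a disjoint $b$-set. This gives $\mu_k\le nm^b\le n^{1+0.55b}$,
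and in particular $\mu_8\le n^{3.75}$. Otherwise $j\ge3$ and $m<2b$. Then
$m\le n^{0.35}$ and $|G|\le m^m\le n^{0.7b}\le n^{\sqrt k+2}$.

Suppose that $\Omega$ consists of partitions of the letters into classes of
equal size. Then $n\ge2^{m/4}$, so $m\le n^{0.1}$. Let
$b=\lceil\sqrt{2k}\rceil$. If $b\le m/3$, take a partition $\omega$ and two
$b$-sets $X,Y$ of letters such that no class meets both. The transpositions
$(x\,y)$, with $x\in X$ and $y\in Y$, carry $\omega$ to at least $b^2/2$
different partitions, so $\mu_k\le nm^{2b}$. If $b>m/3$, then
$|G|\le m^{3b}$. Either way $\mu_k\le n^{1+0.3b}$, which gives (1) and (2).

\medskip\noindent\emph{Case: $T$ is exceptional, or classical of dimension
$d<1000$.}
Here $|G|\le n^{O(1)}$, so (1) holds. The field size $q$ is large, and
$|G:T|=O(\log q)$. If $T=\psl(2,q)$, or $T$ is exceptional and not of type
$E_6$, $E_7$ or $E_8$, the minimal degrees give $|T|=O(n^{78/21})$, the worst
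case being ${}^2E_6(q)$. Then $|G|\le n^{3.8}$.

For the other groups let $X$ be a long root subgroup, of order $q$ (a
transvection subgroup in the unitary case). Its normalizer is parabolic and
acts on it by scalars. We have $|T:C_T(X)|=O(q^\rho)$ and $q^\sigma=O(n)$,
where
\[
\begin{array}{c|cccccc}
&\text{linear, unitary}&\text{symplectic}&\text{orthogonal }(d\ge7)
&E_6&E_7&E_8\\ \hline
\rho&2d-2&d&2d-6&22&34&58\\
\sigma&d-1&d-1&d-2&16&27&57
\end{array}
\]
In each column $\rho\le2\sigma$. Take distinct $x_1,\ldots,x_8\in X$. By the
Liebeck--Saxl bound, some point is fixed by none of the $28$ elements
$x_ix_j^{-1}$ with $i<j$. So \eqref{cent} gives $\mu_8=O(n^3\log n)$.

\medskip\noindent\emph{Case: $T$ is classical of dimension $d\ge1000$.}
In a non-subspace action $|G|\le n^3$, by Liebeck--Shalev. Let $V$ be the
natural module and $F$ its field. In a subspace action \cite{kl}, $\Omega$
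consists of subspaces of $V$, of pairs of subspaces of different dimensions
(with $T$ linear), or of quadratic forms (with $T$ symplectic in
characteristic $2$). We have $n\ge|V|^{0.9}$ and $|G:T|\le|V|^{0.1}$.

Put $j=\lceil\log k\rceil$. If $j>d/4-3$, then
$|G|\le|V|^{d+1}\le n^{O(\log k)}$. So we assume that $j\le d/4-3$, as is the
case when $k=8$.

\smallskip\noindent\emph{Subcase: quadratic forms.}
The forms polarizing to the symplectic form $\beta$ make up an affine space of
size $|V|$ over $\F_2$, on which $G$ acts affinely. At least a quarter of them
lie in $\Omega$. If $Q\in\Omega$ and $W$ is totally singular for $Q$, then the
forms $Q+\beta(\cdot,w)^2$, for $w\in W$, have the same type as $Q$ and make up
a flat (compare \cite[Section 2]{ac}). Thus $\mu_k\le n^{j+1}$ and $G$ is of
flat type.

\smallskip\noindent\emph{Subcase: subspaces or pairs.}
Passing to the dual module or to a perpendicular space if necessary, we may
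assume that $\omega\in\Omega$ is, or has as a member, a subspace $U$ with
$1\le\dim U\le d/2$. Then $T_\omega$ fixes $U$.

If $T$ is linear, choose a functional $u$ not vanishing on $U$, and a subspace
$W\le\ker u$ of dimension at least $d/2$ with $W\cap U=0$. For $w\in W$ put
\[
t_w:x\mapsto x+u(x)w .
\]
Otherwise let $\beta$ be the bilinear or hermitian form, and choose a singular
vector $u\notin U^\perp$. The space $u^\perp/\langle u\rangle$ has two totally
singular subspaces of dimension at least $d/2-2$ that meet trivially. One of
them meets the image of $U\cap u^\perp$ in dimension at most $d/4$. So there
is a totally singular $W\le u^\perp$ of dimension at least $d/4-2$ with
$W\cap(U+\langle u\rangle)=0$. For $w\in W$ put
\[
t_w:x\mapsto x+\beta(x,u)w\pm\beta(x,w)u,
\]
with the plus sign in the symplectic case and the minus sign otherwise.

In all cases $w\mapsto t_w$ induces a homomorphism $W\to T$, and $t_w$ fixes
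$U$ only if $w=0$. Let $H$ be the image of a $j$-dimensional subspace of $W$.
It is centralized by the elements fixing $u$ and a basis of that subspace. By
\eqref{cent},
\[
\mu_k\le n|V|^{j+1.1},
\]
which proves (1). If $\Omega$ consists of pairs, or if $\dim U\ge2$, the
formulae for the number of subspaces of a given type show that
$n\ge|F|^{2d-10}\ge|V|^{1.9}$. Then $\mu_8\le n^{3.2}$.

Finally, let $\Omega$ be an orbit of $1$-spaces and $U=\langle v\rangle$. Here
$G$ acts semilinearly. If there is a form, replace $W$ by $W\cap v^\perp$. The
maps $t_w$ show that $\langle v+w\rangle\in\Omega$ for all $w\in W$. If
$|F|\ge3$, then eight of these points lie in a $3$-dimensional subspace, so
$\mu_8\le|V|^3\log|F|\le n^{3.5}$. If $|F|=2$, then $\Omega$ is a set of at
least $|V|/4$ vectors containing $v+W$, so $G$ is of flat type.
\end{proof}

\begin{cor}\label{avoid}
Let $G$ be as in Proposition~\ref{short}. Then some $7$-set is avoided by a
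set of size at least $8\sqrt n$, and some $8$-set is avoided by a set of size
at least $\frac14n^{4/7}$.
\end{cor}

\begin{proof}
The second claim follows from $\mu_8\le n^4$ and Lemma~\ref{deletion}. If
$\mu_8\le n^{3.8}$, the same lemma gives a set of size at least
$\frac14n^{8/15}$ avoiding a $7$-set. If $G$ is of flat type, then some
translate of the set in Lemma~\ref{cube} has at least a quarter of its points
in $\Omega$. These points avoid any $7$-set contained in a $3$-flat.
\end{proof}

\subsection{Transitivity and blocks}

In this subsection and the next, the hypotheses of Theorem~\ref{main} hold and
$G$ is $(k,l)$-homogeneous. Put $\delta=l/n<2/3$. Call a group of degree
$s\ge k$ \emph{good} if every set of at least $\delta s$ points contains an
image of every $k$-set. This forces $\delta s>k-1$.

\begin{prop}
$G$ is transitive.
\end{prop}

\begin{proof}
Suppose that $O$ is an orbit with $|O|\le n/2$, and let $j=\min(k,|O|)$. A
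$k$-set with $j$ points in $O$ is avoided by the union of
$\Omega\setminus O$ with $j-1$ points of $O$. This union has size at least
$\min(n-1,\,n/2+k-1)\ge l$, a contradiction.
\end{proof}

Fix a tower $P_0,\ldots,P_t$ for $G$ that cannot be refined. Let $G_i$ be the
group induced on $P_i$. Let $H_i$ be the group induced on the children of a
part $B\in P_{i-1}$ by the stabilizer of $B$; it is primitive of degree $n_i$.

\begin{prop}\label{levels}
For $1\le i\le t$, the groups $G_i$ and $H_i$ are good. In particular,
$n_i>(k-1)n/l>k+2$.
\end{prop}

\begin{proof}
We first show that $n_i>k$. If $3\le n_i\le k$, delete one child from each
part of $P_{i-1}$. At least $2n/3>l$ points remain, and they avoid any $k$-set
meeting all the children of $B$.

If $n_i=2$, take one child of each part, together with $\lfloor k/2\rfloor-1$
further points. This set has at least $l$ points. It avoids a $k$-set
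containing $\lfloor k/2\rfloor$ disjoint pairs, each of which meets both
children of some part. So $n_i>k$.

That $G_i$ is good follows by taking unions of parts. For $H_i$, let $L_0$ be
the union of at least $\delta n_i$ children of $B$. For each $B'\in P_{i-1}$
choose $g_{B'}\in G$ carrying $B$ to $B'$, and let $L=\bigcup_{B'}L_0g_{B'}$.
Then $|L|\ge l$. Given $k$ children of $B$, let $K$ consist of one point from
each, and choose $g$ with $Kg\subseteq L$. Then $gg_{Bg}^{-1}$ fixes $B$ and
carries the given children into $L_0$.

The last inequality holds because $(k-1)n/l>\frac32(k-1)$ and $k\ge7$.
\end{proof}

Put $a=3$ if (a) or (b) holds, and $a=\lceil\sqrt k\rceil$ otherwise. Then
$2a\le k$.

\begin{prop}\label{good}
Let $H$ be a good group of degree $s\le n$.
\begin{enumerate}
\item If $H$ is primitive, then $\alt_s\le H$.
\item No tuple of $a^2$ distinct points has an $H$-orbit of length at most
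$s^a$.
\end{enumerate}
\end{prop}

\begin{proof}
In cases (a) and (b), the degree $s>1/\delta$ is large, and $\delta s$ is at
most $6\sqrt s$ or $s^{5/9}$ respectively. So Corollary~\ref{avoid} gives (1).
If (2) failed, Lemma~\ref{deletion} would give a set of size at least
$\frac14s^{2/3}>\delta s$ avoiding a $7$-set.

In case (c), a random set of size $\lceil\delta s\rceil$ contains a given
$k$-set with probability at most
\[
(\lceil\delta s\rceil/s)^k\le\delta^k\bigl(1+\tfrac1{k-1}\bigr)^k
\le4n^{-\gamma(k)}.
\]
Hence every orbit on $k$-sets has length at least
$\frac14n^{\gamma(k)}>s^{\sqrt k+C_0\log k}\ge s^a$. This gives (2), and (1)
follows from Proposition~\ref{short}. (The bound in
Proposition~\ref{short}(1) holds in all degrees once $C_0$ is large enough,
since $\mu_k(H)\le s!$.)
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Proposition~\ref{converse} shows that (ii) implies (i), since
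$(k-1)n/l>k+2$. Assume (i). By Propositions~\ref{levels} and~\ref{good}, each
$H_i$ contains $\alt_{n_i}$, and $n_i>(k-1)n/l$. In particular $n_i\ge10$ and
$n_i>2a$. It remains to prove, by induction on $i$, that $G_i$ is full for the
given tower. This is clear for $G_1=H_1$.

Let $i\ge2$. Regard the members of $P_i$ as points and those of $P_{i-1}$ as
blocks, and call the set of children of a part of $P_{i-2}$ a \emph{family}.
Each block has $s=n_i$ points, and each family has $m=n_{i-1}$ blocks. Let
$\nu=|P_i|$, and let $N$ be the kernel of the action of $G_i$ on the blocks.
Assuming that $G_i$ is not full, we find a tuple of $a^2$ points whose orbit
has length at most $\nu^a$. This contradicts Proposition~\ref{good}(2).

Such a tuple exists if the points are partitioned into $h$ grids, each with
$b\ge a$ rows and $s$ columns, and $G_i$ maps grids to grids, rows to rows and
columns to columns. Indeed, an ordered $a\times a$ subgrid then has at most
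$h(bs)^a\le\nu^a$ images.

\medskip\noindent\emph{Case: $N\ne1$.}
On each block, $N$ induces a non-trivial normal subgroup of $H_i$. So its
derived group $N'$ is a subdirect product of the alternating groups on the
blocks. By Scott's lemma \cite[p.~328]{scott}, $N'=D_1\times\cdots\times D_h$,
where the $D_j\cong\alt_s$ are diagonal subgroups supported on disjoint sets
of blocks. The group $G_i$ permutes the $D_j$ transitively, so each support
consists of the same number $b$ of blocks. Since $G_i$ is not full, $b\ge2$.

Let $B,B'$ be distinct blocks in one support. The stabilizer of $B$ preserves
that support. As $G_{i-1}$ is full, the support contains the whole family of
$B'$, and hence $b\ge m$. Since $s>6$, the actions of $D_j$ on its $b$ blocks
are equivalent. Its support is therefore a grid whose rows are the blocks,
with two points in the same column when they have the same stabilizer in
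$D_j$. These grids are as required.

\medskip\noindent\emph{Case: $N=1$.}
Now $G_i\cong G_{i-1}$ has a normal subgroup $M$, the product of the
alternating groups on the families. For a block $B$, the stabilizer
$M_B\cong\alt_{m-1}\times\alt_m\times\cdots\times\alt_m$ is perfect and normal
in $(G_i)_B$. So it induces either the trivial group or $\alt_s$ on $B$, and
the alternative does not depend on $B$.

If it induces the trivial group, then each $M$-orbit meets each block of one
family exactly once. The families are then grids as required, with the blocks
as rows and the $M$-orbits as columns.

Otherwise one simple factor of $M_B$ acts on $B$ in its natural
representation, and the other factors act trivially. Thus $s\in\{m-1,m\}$, and
for each point $\omega\in B$ there is a unique block $B'\ne B$ with
$M_\omega=M_B\cap M_{B'}$. The map $\omega\mapsto(B,B')$ is injective and
$G_i$-equivariant. Its image is $M$-invariant, so it contains $X\times Y$,
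where $X$ and $Y$ are disjoint $a$-sets of blocks from the families of $B$ and
$B'$ respectively. The corresponding tuple of $a^2$ points has at most
$\nu(m-1)^{2a-2}$ images. This is at most $\nu^a$, because $\nu\ge ms$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{threshold}]
Condition (a) of Theorem~\ref{main} holds if $k=7$, and (b) holds if
$8\le k\le n^{1/18}$. For larger $k$ we have
$(n/l)^k>(3/2)^k\ge n^{\gamma(k)}$, which is (c). Finally, the inequalities
$n_i>(k-1)n/l\ge\sqrt n$ force $t=1$.
\end{proof}

Corollary~\ref{descent} follows from Theorem~\ref{main} and
Proposition~\ref{converse}, since $(k-2)/(l-1)\le(k-1)/l$.

\subsection{Sharpness}\label{sharp}

\emph{The bound $(k-1)\sqrt n$.} Let $n=m^2$ and $7\le k\le m/2$. By
Proposition~\ref{converse}, the imprimitive group $\sym_m\wr\sym_m$ is
$(k,(k-1)m+1)$-homogeneous.

\medskip\noindent\emph{The bound $n/2+\lfloor k/2\rfloor$.} Let $n$ be even
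and $l=n/2+\lfloor k/2\rfloor\le n-k$, so that $l\ge2k-1$. An $l$-set has at
least $k$ points in one block of $\sym_{n/2}\wr\sym_2$ and at least
$\lfloor k/2\rfloor$ in the other. So this group is $(k,l)$-homogeneous.

\medskip\noindent\emph{The bound $k\ge7$.} Let $n=2^d$ be large and
$l=\lceil2\sqrt n\rceil+1\le3\sqrt n$. We show that $\agl(d,2)$ is
$(6,l)$-homogeneous, and hence $(k,l)$-homogeneous for $k=4,5,6$. It has four
orbits on $6$-sets: affinely independent sets, planes with two further
independent points, unions of three pairs with the same sum, and sets with sum
zero.

Let $|L|=l$. Since $\binom l2>2(n-1)$, the set $L$ contains the third kind. In
particular it contains a plane, and the first two kinds are found greedily.
Also, at least $\binom l3/n>(l-1)/2$ triples of $L$ have a common sum, and any
two of them share at most one point. If no two were disjoint, they would
either share a common point, and so number at most $(l-1)/2$, or number at
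most $7$. So two are disjoint, and their union is of the fourth kind.

\medskip\noindent\emph{The exponent in} (c). Fix $k$, and let
$h=\lfloor\sqrt k\rfloor$. The group $\sym_m\times\sym_m$, acting on the
$n=m^2$ cells of a large grid, contains no $3$-cycle and so does not satisfy
Theorem~\ref{main}(ii). We show that it is $(k,l)$-homogeneous for
$l\ge c_kn^{1-1/(2h)}$, with a suitable constant $c_k$. The method is
dependent random choice \cite{aks}.

View an $l$-set as a bipartite graph on rows and columns, of density
$\delta\ge c_km^{-1/h}$. Choose a random $h$-set $S$ of columns, and let $A$
be its set of common neighbours. By convexity,
$\E|A|\ge m(\delta/2)^h\ge(c_k/2)^h$. The expected number of $h$-subsets of
$A$ with fewer than $k+h$ common neighbours is at most $\binom{k+h}h$. Remove
a row from each such subset. If $c_k$ is large, then for some $S$ at least $k$
rows remain.

A bipartite graph with $k$ edges has at most $h$ columns of degree greater
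than $h$. Embed its rows among the remaining rows, these columns in $S$, and
the other columns greedily.

\section{The classification of the groups possessing the $\pi$-ut property}

In this section $6\le k\le(n+1)/2$ and $G$ has the $\pi$-ut property. The
first two propositions hold for every $\pi$. In each case of their proofs we
obtain a contradiction by exhibiting a $k$-set $K$ and a partition of type
$\pi$ for which no image of $K$ is a section.

\begin{prop}\label{orbits}
Either $G$ is transitive, or $m_1\ge2$ and $G$ has orbits of sizes $1$ and
$n-1$. In the latter case $G$ has the $\pi'$-ut property on the larger orbit,
where $\pi'$ has parts $m_1,\ldots,m_{k-1},m_k-1$.
\end{prop}

\begin{proof}
Suppose that $O$ is invariant and $2\le|O|\le n/2$. If $|O|\le k$, take
$K\supseteq O$ and put two points of $O$ in the same part. If $|O|>k$, take
$K\subseteq O$ and place the smallest part outside $O$. So there is no such
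$O$, and an intransitive $G$ has just two orbits, one of them a point $z$.

If $m_1=1$, make $\{z\}$ a part and take $z\notin K$. Hence $m_1\ge2$. The
last claim follows by adjoining $z$ to the part of size $m_k-1$.
\end{proof}

\begin{prop}\label{primitive}
If $G$ is transitive, then it is primitive.
\end{prop}

\begin{proof}
Suppose that there are $r\ge2$ blocks of size $s\ge2$. If $k\le s$, take $K$
inside a block. List the points block by block, and place the two smallest
parts at the two ends of the list. A block meeting both would have more than
$n-2n/k>n/2$ points, so there is none.

Let $k>s$. If at least $s$ of the $m_i$ equal $1$, make one block a union of
singleton parts. Take $K$ containing no block, which is possible because
$k\le\lceil n/2\rceil\le n-r$.

So at most $s-1$ of the $m_i$ equal $1$. If $s\ge3$, then
$\sum\lfloor m_i/2\rfloor\ge(n-s+1)/3>r-1$. We can therefore arrange that
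every block contains two points of the same part, and take $K$ containing a
block.

If $s=2$, take $K$ containing $\lfloor k/2\rfloor$ blocks, so that at most one
point of $K$ lacks its partner. If two of the $m_i$ are even, make those parts
unions of blocks. Otherwise at least four of the $m_i$ are odd and greater
than $1$. Make each of three such parts a union of blocks together with one
point whose partner lies in the fourth. Either way, every section has at least
two points lacking their partners.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{type}]
The listed groups have the $\pi$-ut property. Indeed, if $m_1\ge2$, a section
can be chosen to include or to omit a prescribed point.

Conversely, by Propositions~\ref{orbits} and~\ref{primitive}, $G$ acts
primitively on $n'\in\{n,n-1\}$ points, with the $\pi$-ut or $\pi'$-ut
property respectively. (In the second case $k\le n/2$, so
Proposition~\ref{primitive} does apply.) Suppose that $\alt_{n'}\not\le G$.

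Assume first that $n-m_k\le n^{1/5}$. By Proposition~\ref{short}(2), there is
a $6$-set $K_0$ whose $5$-subsets have at most $6(n')^4\le(n')^{4.1}$ images
in all. By Lemma~\ref{deletion}, some set $L$ of size at least
$\frac14(n')^{0.225}\ge n^{1/5}$ contains none of these images. Place the
parts of sizes $m_1,\ldots,m_{k-1}$ inside $L$. A section has at most one
point outside $L$, so it contains no image of $K_0$. This is a contradiction.

Now assume the second inequality in \eqref{unbalanced}. A given $k$-set is a
section of a random partition of type $\pi$ with probability
$m_1\cdots m_k/\binom nk\le n^{-\gamma(k)}$. For $\pi'$ the probability is at
most twice as large. So every orbit on $k$-subsets of the $n'$ points has
length at least $\frac12n^{\gamma(k)}$, contrary to
Proposition~\ref{short}(1).

For the last assertion, $m_1\cdots m_k\le(n/k)^k$ gives
\[
\frac{\binom nk}{m_1\cdots m_k}\ge\prod_{i=0}^{k-1}\frac{1-i/n}{1-i/k}
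\ge(4/3)^{\lfloor k/2\rfloor},
\]
because every factor is at least $1$ and those with $i\ge k/2$ are at least
$4/3$. As $\gamma(k)=O(\sqrt k)$, this exceeds $n^{\gamma(k)}$ when
$k\ge C_1(\log n)^2$.
\end{proof}

\section{The groups $\pgl(2,q)$}

We prove Theorem~\ref{pgl} by counting sections. The argument adapts Peluse's
degree-lowering method \cite{peluse}, in the form given by Peluse and
Prendiville \cite{pp}. Related counts for rational functions are due to Hong
and Lim \cite{hl}. We need an estimate uniform in the $k$-set, and give the
proof in full.

Let $F=\F_q$ and $K=\{x_1,\ldots,x_k\}\subset F$. For $y\in F\setminus K$ put
$c_i(y)=1/(x_i-y)$. These $k$ elements are distinct, and a non-trivial linear
combination of the functions $c_i$ has fewer than $k$ zeros. For
$f_1,\ldots,f_k:F\to\mathbb C$ define
\[
\Lambda(f_1,\ldots,f_k)=\E_{y\in F\setminus K}\,\E_{u,v\in F}
\prod_{i=1}^kf_i(v+uc_i(y)),
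\]
where $\E$ denotes an average. Implied constants in this section depend only
on $k$.

We recall some standard notation (see \cite[Chapter 11]{tv}). Put
$\Delta_wf(x)=f(x+w)\overline{f(x)}$. For $h\in F^s$, put
$\Delta_h=\Delta_{h_1}\cdots\Delta_{h_s}$ and $\Sigma h=h_1+\cdots+h_s$. The
Gowers norms, given by $\|f\|_{U^s}^{2^s}=\E_{x,h}\Delta_hf(x)$, are
non-decreasing in $s$. If $|b_i|\le1$ and $b_i(h)$ does not depend on $h_i$,
then $s$ applications of the Cauchy--Schwarz inequality give
\begin{equation}\label{box}
\Bigl|\E_h\Phi(h)\prod_{i=1}^sb_i(h)\Bigr|^{2^s}\le
\E_{h^0,h^1\in F^s}\prod_{\omega\in\{0,1\}^s}
\mathcal C^{|\omega|}\Phi(h^\omega).
\end{equation}
Here $\mathcal C$ is complex conjugation and
$h^\omega=(h_1^{\omega_1},\ldots,h_s^{\omega_s})$.

\begin{prop}\label{mixing}
There is $\eta=\eta(k)>0$ such that, if $|f_i|\le1$ for all $i$, then
\[
\Lambda(f_1,\ldots,f_k)=\prod_{i=1}^k\E f_i+O(q^{-\eta}).
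\]
\end{prop}

\begin{proof}
We use induction on the number $j$ of the $f_i$ that are not scalar multiples
of additive characters, allowing $\eta$ to decrease at each step. If $j=0$ and
some character is non-trivial, the average over $u$ vanishes for all but fewer
than $k$ values of $y$. If $j=1$, averaging over $v$ replaces the exceptional
function by a single term of its Fourier expansion, and the result follows
from the case $j=0$.

Let $j\ge2$, with $f_1$ and $f_2$ exceptional, and let $\eta$ be the exponent
already obtained. Constants are multiples of a character, so by induction and
rescaling we may assume that $\E f_1=0$. For $z=(y,u)$ put
\[
R_z(x)=\prod_{i\ne2}f_i\bigl(x+u(c_i(y)-c_2(y))\bigr),\qquad D=\E_zR_z .
\]
Then $\Lambda(f_1,g,f_3,\ldots,f_k)=\E(gD)$ for every $g$. By induction, all
Fourier coefficients of $D$ are $O(q^{-\eta})$, and so
$\|D\|_{U^2}=O(q^{-\eta/2})$. Moreover,
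\[
|\Lambda(f_1,\ldots,f_k)|^2\le\E|D|^2
=\Lambda(f_1,\overline D,f_3,\ldots,f_k)\le\|D\|_{U^{k-1}}\le\|D\|_{U^k}.
\]
For the bound by $\|D\|_{U^{k-1}}$, fix $y$ and replace $(u,v)$ by
$(u,v)+\sum_{i\ne2}h_i(1,-c_i(y))$. The factor $f_i$ then does not depend on
$h_i$, and \eqref{box} applies.

It is therefore enough to prove the following for $1\le s\le k-2$: if
$\|D\|_{U^{s+2}}=\alpha$, then
\begin{equation}\label{lower}
(\alpha/2)^{O(1)}\le\|D\|_{U^{s+1}}+O(q^{-\eta}).
\end{equation}

Put $\beta=\frac12\alpha^{2^{s+2}}$. Since
$\E_{h\in F^s}\|\Delta_hD\|_{U^2}^4=2\beta$, there is a set $H\subseteq F^s$
of density at least $\beta$ such that, for each $h\in H$, some character
$\chi_h$ satisfies $|\E_x\chi_h(x)\Delta_hD(x)|\ge\beta$. Let $\chi_h$ be
trivial for $h\notin H$. For suitable numbers $\theta_h$, of modulus $1$ on
$H$ and zero elsewhere,
\[
\beta^2\le\E_{x,h}\,\theta_h\chi_h(x)\Delta_hD(x).
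\]
Every factor of $\Delta_hD(x)$ other than
$D(x+\Sigma h)=\E_zR_z(x+\Sigma h)$ is independent of some $h_i$. Apply
\eqref{box} for fixed $x$ and $z$, and then H\"older's inequality, to obtain
\[
\beta^{2^{s+1}}\le\E_{h^0,h^1}
\Bigl(\prod_\omega|\theta_{h^\omega}|\Bigr)|\Lambda(g_1,\ldots,g_k)|,
\]
where
\[
g_2=\prod_\omega\mathcal C^{|\omega|}\chi_{h^\omega},\qquad
g_i(x)=\prod_\omega\mathcal C^{|\omega|}f_i(x+\Sigma h^\omega)\quad(i\ne2).
\]
Now $g_2$ is a character, and $g_i$ is constant whenever $f_i$ is a multiple
of a character. By induction, $\Lambda(g_1,\ldots,g_k)=O(q^{-\eta})$ unless
$g_2$ is trivial.

Put $\beta'=\frac12\beta^{2^{s+1}}$. Either $\beta'=O(q^{-\eta})$, and
\eqref{lower} holds, or we can fix $h^1$ so that a proportion at least
$\beta'$ of all $h=h^0$ lie in $H$ and make $g_2$ trivial. For these $h$, the
character $\chi_h$ equals
$\chi'_h=\prod_{\omega\ne0}\mathcal C^{|\omega|+1}\chi_{h^\omega}$, in which
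each factor is independent of some $h_i$. Hence
\[
\beta'\beta^2\le\E_h\bigl|\E_x\chi'_h(x)\Delta_hD(x)\bigr|^2
=\E_{x,w}\E_h\,\chi'_h(w)\Delta_h\Delta_wD(x)\le\|D\|_{U^{s+1}}^2 .
\]
The last step uses \eqref{box} with $\Phi(h)=\Delta_wD(x+\Sigma h)$, followed
by H\"older's inequality. This proves \eqref{lower}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{pgl}]
Take $0<\varepsilon<\min(\eta,1)$. By transitivity we may assume that the
given $k$-set $K$ omits $\infty$. Let $f_i$ be the indicator function of the
$i$th part, restricted to $F$. Each $m_i\ge n^{1-\varepsilon}\ge2$, so
$\prod\E f_i\ge2^{-k}n^{-\varepsilon}$. By Proposition~\ref{mixing},
$\Lambda(f_1,\ldots,f_k)>0$ for large $q$. The parts are disjoint, so a
non-zero term has $u\ne0$. The element $x\mapsto v+u/(x-y)$ of $\pgl(2,q)$
then carries $K$ to a section.
\end{proof}

\section{Regular semigroups}

Every non-invertible $b\in\langle G,a\rangle$ has the form $gac$, with
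$g\in G$ and $c\in\langle G,a\rangle$. Its kernel is therefore obtained from a
$G$-translate of the kernel of $a$ by merging classes.

\begin{proof}[Proof of Theorem~\ref{semigroup}]
By the criterion of \cite{lmm}, condition (1) is the $\pi$-ut property. So (1)
implies (3) by Theorem~\ref{type}, and clearly (2) implies (1).

Assume (3), and let $b\in\langle G,a\rangle$ be non-invertible. If
$\alt_n\le G$, then the image of $b$ can be carried to any section of its
kernel. Otherwise $G$ fixes a point $z$, and all kernel classes of $b$ have
size at least $2$. Choose a section containing $z$ if and only if the image of
$b$ does. Some element of $\alt_{n-1}$ carries the image to this section. In
both cases $b$ is regular in
$\langle G,b\rangle\subseteq\langle G,a\rangle$.
\end{proof}

For balanced kernels of fixed rank the answer is different.

\begin{cor}
For every $k\ge2$ there is $\varepsilon>0$ with the following property. If $q$
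is large, $n=q+1$, and $a$ is a map of rank $k$ whose kernel type satisfies
$m_1\cdots m_k\ge n^{k-\varepsilon}$, then $\langle\pgl(2,q),a\rangle$ is
regular.
\end{cor}

\begin{proof}
Merging classes does not decrease $\prod(m_i/n)$. Apply Theorem~\ref{pgl} for
each rank from $2$ to $k$, with the least of the resulting values of
$\varepsilon$. Permutations and constant maps are always regular.
\end{proof}

\section{Problems}

The factor $2$ between Theorem~\ref{main}(c) and the grid example is the
familiar gap between the probabilistic lower bound and the
K\H{o}v\'ari--S\'os--Tur\'an upper bound in the Zarankiewicz problem.

\begin{problem}
For fixed $k$, find the supremum of the exponents that can be used in
Theorem~\ref{main}(c).
\end{problem}

\begin{problem}
List the exceptions to Theorem~\ref{threshold} in small degrees, and find the
correct thresholds for $k\le6$.
\end{problem}

Theorem~\ref{pgl} shows that the function $(\log n)^2$ in Theorem~\ref{type}
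cannot be replaced by a constant.

\begin{problem}
Can it be replaced by $\log n$? For fixed $k$, which groups have the $\pi$-ut
property when the parts of $\pi$ are as equal as possible?
\end{problem}

\end{document}
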